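\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\To}{\longrightarrow}
\begin{document}

\subjclass[2020]{46B03, 46B26, 46B50, 54B10, 54D30}
\keywords{Spaces of finite sets, product, uniform Eberlein compact, averaging operator}
\title{Arbitrary products of spaces of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all products of compact spaces $\sigma_n(\Gamma)$, with any number of factors and any infinite sets $\Gamma$, both up to homeomorphism and up to isomorphism of their spaces of continuous functions. The countable case solves a problem of Avil\'es. The method also answers two questions of Avil\'es and Kalenda on the ball of a nonseparable Hilbert space.
\end{abstract}

\maketitle

Let $\sigma_n(\Gamma)$ be the family of those subsets of an infinite set $\Gamma$ which have at most $n$ elements, a compact space in the topology inherited from $\{0,1\}^\Gamma$. Throughout the paper,
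$$X=\prod_{s\in S}\sigma_{n_s}(\Gamma_s),\qquad Y=\prod_{t\in T}\sigma_{m_t}(\Lambda_t),$$
where $S$ and $T$ are any nonempty sets, $n_s$ and $m_t$ are positive integers, and $\Gamma_s$ and $\Lambda_t$ are any infinite sets. We determine when $X$ and $Y$ are homeomorphic, and when $C(X)$ and $C(Y)$ are isomorphic.\\

Avil\'es \cite{Av} studied the countable products $\prod_n\sigma_n(\Gamma)^{\tau_n}$ over a single set $\Gamma$. For uncountable $\Gamma$, he classified those in which only finitely many $\tau_n$ are nonzero, and he proved that those in which infinitely many $\tau_n$ are infinite are all homeomorphic. The remaining case is \cite[Problem 1]{Av}. To state the general answer, put
$$a_X(\kappa,n)=|\{s\in S : |\Gamma_s|=\kappa,\ n_s\geq n\}|.$$
Let $S^*$ be the set of all $s$ such that $\Gamma_s$ is countable or $a_X(|\Gamma_s|,1)$ is infinite, and let $r(X)$ be the cardinal sum $\sum_{s\in S^*}n_s$.

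\begin{thm}\label{top}
The spaces $X$ and $Y$ are homeomorphic if and only if $r(X)=r(Y)$ and $a_X(\kappa,n)=a_Y(\kappa,n)$ for all uncountable $\kappa$ and all $n\geq 1$.
\end{thm}

When all factors are built on one uncountable set, $r(X)$ is determined by $a_X$, and we obtain the following.

\begin{cor}
Let $\Gamma$ be uncountable and let $\tau_n,\tau'_n$ be any cardinals. Then $\prod_{n\geq1}\sigma_n(\Gamma)^{\tau_n}$ and $\prod_{n\geq1}\sigma_n(\Gamma)^{\tau'_n}$ are homeomorphic if and only if
$$\sum_{m\geq n}\tau_m=\sum_{m\geq n}\tau'_m\quad\text{for every }n\geq 1.$$
\end{cor}

Thus all products $\prod_{i<\omega}\sigma_{n_i}(\Gamma)$ with $(n_i)$ unbounded are homeomorphic, and the problem of Avil\'es has a positive answer in every instance. In particular, $\prod_{n\geq1}\sigma_n(\Gamma)$ is homeomorphic to $\prod_{n\geq2}\sigma_n(\Gamma)$.\\

We turn to Banach spaces. By a theorem of Marciszewski \cite{Mar}, $C(X)$ is isomorphic to a space $c_0(\alpha)$ when $S$ is finite. By \cite[Theorem 2]{Av}, all countably infinite products over a fixed $\Gamma$ have isomorphic spaces of continuous functions. For the general case, put
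$$b_X(\kappa)=|\{s\in S: |\Gamma_s|\geq\kappa\}|,$$
and let $c(X)$ be the least regular cardinal greater than every $|\Gamma_s|$.

\begin{thm}\label{ban}
The spaces $C(X)$ and $C(Y)$ are isomorphic if and only if $c(X)=c(Y)$ and $b_X(\kappa)=b_Y(\kappa)$ for every infinite $\kappa$ for which at least one of these two cardinals is infinite.
\end{thm}

Singular values of $\kappa$ matter here. For example, $C(\prod_{n<\omega}\sigma_1(\aleph_n))$ is not isomorphic to $C(\sigma_1(\aleph_\omega)^\omega)$. The argument which detects this also applies to
$$B(\Gamma)=\Big\{x\in[-1,1]^\Gamma:\sum_{\gamma\in\Gamma}|x_\gamma|\leq1\Big\},$$
which is homeomorphic to the ball of $\ell_2(\Gamma)$ in the weak topology.

\begin{thm}\label{ball}
If $\Gamma$ is uncountable, there is no product $Y$ as above such that $C(B(\Gamma))$ is isomorphic to a complemented subspace of $C(Y)$.
\end{thm}

It is known that $B(\Gamma)$ is a continuous image of $\sigma_1(\Gamma)^\omega$ \cite{AvBall}, and that some closed subset of $\sigma_1(\Gamma)^\omega$ maps onto $B(\Gamma)$ with a regular averaging operator \cite[Theorem 4]{Av}. Avil\'es and Kalenda asked whether some $C(B(\Gamma)^n)$ is isomorphic to $C(\sigma_1(\Gamma)^\omega)$, and whether some continuous surjection $\sigma_1(\Gamma)^\omega\To B(\Gamma)$ has an averaging operator \cite[Problems 8 and 9]{AKprob}. They showed that the surjection of \cite{AvBall} has none. Since $B(\Gamma)$ is a retract of its powers, Theorem~\ref{ball} answers both questions in the negative.

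\section*{Notations}

We write $\approx$ for homeomorphism and $\oplus$ for topological sum. Banach spaces are real, $\sim$ means isomorphism, and $E|E'$ means that $E$ is isomorphic to a complemented subspace of $E'$. The $c_0$-sum of $\alpha$ copies of $E$ is $c_0(\alpha,E)$. An empty product is a point.

The sets $\Lambda_t$ are taken pairwise disjoint, with union $\Lambda$, and a point of $Y$ is viewed as a set $y\subset\Lambda$ with $|y\cap\Lambda_t|\leq m_t$ for all $t$. The same convention applies to $X$. For $Q\subset T$ and $F\subset\Lambda$ we put
$$\Lambda_Q=\bigcup_{t\in Q}\Lambda_t,\qquad m(Q)=\sum_{t\in Q}m_t,\qquad [F]=\{t:F\cap\Lambda_t\neq\emptyset\}.$$
The \emph{trace} of $y$ on $F$ is $y\cap F$. A function on $Y$, or a subset of $Y$, \emph{depends on} $F$ if its value at $y$, or membership of $y$, is determined by this trace. Each clopen set depends on a finite set, and the functions which depend on finite sets are dense in $C(Y)$.

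\section{Banach space classification}

We begin with four combinatorial lemmas, two of which will be used again in Section~\ref{sectop}. An infinite family $(F_\alpha)_{\alpha\in A}$ of finite subsets of $\Lambda$ is a \emph{system with roots} $(R,Q)$ if $R\subset\Lambda$ and $Q\subset T$ are finite, the \emph{petals} $D_\alpha=F_\alpha\setminus R$ are pairwise disjoint, and the sets $[D_\alpha]\setminus Q$ are pairwise disjoint.

\begin{lem}\label{delta}
Let $\theta$ be regular and uncountable. Every family $(F_\alpha)_{\alpha<\theta}$ of finite subsets of $\Lambda$ has a subfamily of $\theta$ indices which is a system with roots $(R,Q)$, where $|\Lambda_t|\geq\theta$ for all $t\in Q$.
\end{lem}

Proof: Apply the $\Delta$-system lemma to the sets $F_\alpha$, obtaining a root $R$, and then to the sets $[F_\alpha\setminus R]$, obtaining a root $Q$. If $t\in Q$, then $\Lambda_t$ meets $\theta$ pairwise disjoint petals.\qed\\

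Suppose that finitely many systems are given, with roots $(R_j,Q_j)$. A finite selection of their members is \emph{in general position} if:
\begin{itemize}
\item the selected indices are distinct;
\item the selected petals are disjoint from each other and from $\bigcup_j R_j$;
\item the sets $[D]\setminus Q_j$, where $D$ is a petal selected from the $j$th system, are disjoint from each other and from $\bigcup_j Q_j$.
\end{itemize}
We can select any prescribed finite number of members from each system in general position, while avoiding any given finite set of indices. Indeed, if we select them one at a time, only finitely many candidates are excluded at each step.

\begin{lem}\label{glue}
Let $R\subset\Lambda$, let $(y_i)$ be points of $Y$ with the same trace on $R$, and let $(F_i)$ be subsets of $\Lambda$ such that the sets $D_i=F_i\setminus R$ are pairwise disjoint. Suppose that $[y_i\cap D_i]\cap[y_l\cap D_l]=\emptyset$ whenever $y_i\neq y_l$. Then some $y\in Y$ satisfies $y\cap F_i=y_i\cap F_i$ for all $i$.
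\end{lem}

Proof: Let $y$ be the union of the common trace on $R$ and the sets $y_i\cap D_i$. For each $t$, the set $y\cap\Lambda_t$ is contained in a single $y_i$, so $y\in Y$.\qed

\begin{lem}\label{pointfinite}
Let $\theta$ be regular and uncountable, let $(U_\alpha)_{\alpha<\theta}$ be a point-finite family of clopen subsets of $Y$, and let $y_\alpha\in U_\alpha$. Then there are $t\in T$, a set $A\subset\theta$ of cardinality $\theta$, and distinct elements $\delta_\alpha\in y_\alpha\cap\Lambda_t$ for $\alpha\in A$. In particular $|\Lambda_t|\geq\theta$.
\end{lem}

Proof: Let $U_\alpha$ depend on the finite set $F_\alpha$. Passing to $\theta$ indices, we may assume that the $F_\alpha$ form a system with roots $(R,Q)$ and that the $y_\alpha$ have the same trace on $R$. If infinitely many $y_\alpha$ were disjoint from $D_\alpha\cap\Lambda_Q$, Lemma~\ref{glue} would give a point in infinitely many $U_\alpha$. So for all but finitely many $\alpha$ we can pick $\delta_\alpha\in y_\alpha\cap D_\alpha\cap\Lambda_Q$. These elements are distinct, and $\theta$ of them lie in the same $\Lambda_t$.\qed

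\begin{lem}\label{refine}
Let $(T_i)_{i\in I}$ be infinite sets whose cardinalities take finitely many values, each value $\lambda$ being taken at most $\lambda$ times. Then there are pairwise disjoint countably infinite sets $T'_i\subset T_i$.
\end{lem}

Proof: Group the pairs $(i,p)\in I\times\omega$ according to the value $\lambda=|T_i|$. List the groups in increasing order of $\lambda$, each in order type at most $\lambda$. Then $(i,p)$ has fewer than $|T_i|$ predecessors, so we can recursively choose distinct elements $t(i,p)\in T_i$.\qed\\

The next lemma is the analytic tool for Theorems~\ref{ban} and~\ref{ball}. It says that, near a point where an operator almost attains its norm, its representing measures have little cancellation. Local analysis of representing measures has been used for other purposes by Ditor \cite{Dit} and Plebanek \cite{Ple}.

\begin{lem}\label{local}
Let $K$ be compact, let $P:C(Y)\To C(K)$ be an operator of norm one, and let $\eta>0$. There is a nonempty open set $O\subset K$ with the following property. For every $x\in O$ and every finite $R\subset\Lambda$ there is a neighborhood $V$ of $x$ such that, for all $x^1,\ldots,x^k\in V$ and $G_1,\ldots,G_k\in C(Y)$, there are $y_1,\ldots,y_k\in Y$ with the same trace on $R$ and
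$$\sum_{j=1}^k|G_j(y_j)|\geq\sum_{j=1}^k\big(|PG_j(x^j)|-\eta\|G_j\|\big).$$
\end{lem}

Proof: Choose $\phi\in C(Y)$ depending on a finite set, with $\|\phi\|\leq1$, such that $O=\{P\phi>1-\eta/2\}$ is nonempty. Let $x\in O$ and $R$ be given. Enlarging $R$, we may assume that $\phi$ depends on $R$. Let $\mathcal H$ be the finite partition of $Y$ into nonempty clopen sets according to the trace on $R$. For $w\in K$, let $\mu_w$ be the measure representing $g\mapsto Pg(w)$. For $H\in\mathcal H$ put
$$p(H)=|\mu_x(H)|,\qquad e_w(H)=|\mu_w(H)-\mu_x(H)|.$$
Since $P\phi(x)>1-\eta/2$, we have $1-\eta/2<\sum_H p(H)\leq1$. The set $V=\{w:\sum_H e_w(H)<\eta/2\}$ is an open neighborhood of $x$.

For $w\in V$, the numbers $|\mu_w|(H)-p(H)+e_w(H)$ are nonnegative and their sum is less than $\eta$. Hence, for all $G\in C(Y)$,
$$|PG(w)|\leq\sum_H|\mu_w|(H)\max_H|G|\leq\sum_H p(H)\max_H|G|+\eta\|G\|.$$
Add these inequalities for $(w,G)=(x^j,G_j)$. Take $H\in\mathcal H$ for which $\sum_j\max_H|G_j|$ is largest, and let $y_j\in H$ maximize $|G_j|$ on $H$.\qed\\

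Whenever $C(K)|C(Y)$, we fix operators $J:C(K)\To C(Y)$ and $P:C(Y)\To C(K)$ such that $PJ$ is the identity and $\|P\|=1$. We put $M=\|J\|$ and take $O$ from Lemma~\ref{local} with $\eta=1/(8M)$. By an \emph{approximant} of $f\in C(K)$, where $\|f\|\leq1$, we mean a function $g\in C(Y)$ which depends on a finite set and satisfies $\|g\|\leq M$ and $\|g-Jf\|\leq1/8$. Approximants exist by density. Choosing signs, we see that
\begin{equation}\label{signs}
\sum_{j=1}^k|Jf_j(y)|\leq M\Big\|\sum_{j=1}^k|f_j|\Big\|\qquad(y\in Y,\ f_j\in C(K)).
\end{equation}

\begin{lem}\label{power}
Let $\kappa$ and $\lambda$ be infinite cardinals. If $C(\sigma_1(\kappa)^\lambda)|C(Y)$, then $b_Y(\kappa)\geq\lambda$.
\end{lem}

Proof: Put $K=\sigma_1(\kappa)^\lambda$ and $T^\kappa=\{t:|\Lambda_t|\geq\kappa\}$, and suppose that $|T^\kappa|<\lambda$. Then any map from a set of size $\lambda$ to the finite subsets of $T^\kappa$ is constant on an infinite set. For $i<\lambda$ and $\gamma<\kappa$, let $f_{i,\gamma}$ be the characteristic function of $\{w\in K:\gamma\in w_i\}$.\\

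\emph{Step 1}. Suppose that $\kappa=\omega$, so that $T^\kappa=T$. The functions $2f_{i,0}-1$ are isometrically equivalent to the basis of $\ell_1(\lambda)$. As $\|Jf\|\geq\|f\|$ for all $f$, their approximants are also equivalent to that basis. Infinitely many of these approximants depend on the same $\Lambda_Q$ with $Q$ finite. Thus $\ell_1$ embeds in $C(\prod_{t\in Q}\sigma_{m_t}(\Lambda_t))$, which is impossible because this finite product is scattered. From now on $\kappa$ is uncountable.\\

\emph{Step 2}. Fix an integer $k>2M$ and a point $x\in O$ such that $I=\{i:x_i=\emptyset\}$ is cofinite in $\lambda$. Let $g_{i,\gamma}$ be an approximant of $f_{i,\gamma}$ which depends on the finite set $F_{i,\gamma}$.

For each $i\in I$ we extract from $(F_{i,\gamma})_{\gamma<\kappa}$ systems with roots $(R_{i,j},Q_{i,j})$, $j=1,\ldots,k$, such that
\begin{equation}\label{disjroots}
Q_{i,1}\setminus T^\kappa,\ \ldots,\ Q_{i,k}\setminus T^\kappa\quad\text{are pairwise disjoint.}
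\end{equation}
To obtain the $j$th system, apply Lemma~\ref{delta} with an uncountable successor cardinal $\theta\leq\kappa$ which exceeds $|\Lambda_t|$ for the finitely many $t\in\bigcup_{l<j}Q_{i,l}\setminus T^\kappa$.

For infinitely many $i\in I$, the set $T^\kappa\cap\bigcup_jQ_{i,j}$ is one and the same set $Q^*$. Put $q=m(Q^*)$, and let $I_0$ consist of $N$ such indices, where $N>8Mq$.\\

\emph{Step 3}. Let $R$ be the union of the $R_{i,j}$ for $i\in I_0$ and $j\leq k$, and let $V$ be given by Lemma~\ref{local} for $x$ and $R$. Select an index $\gamma(i,j)$ from each of these $Nk$ systems, in general position. Denote the corresponding petal by $D_{i,j}$, and write $g_i^j=g_{i,\gamma(i,j)}$. Let $x^j$ be obtained from $x$ by putting $\{\gamma(i,j)\}$ in each coordinate $i\in I_0$. By avoiding finitely many indices in the selection, we ensure that every $x^j$ lies in $V$.

The functions $G_j=\frac1N\sum_{i\in I_0}g_i^j$ satisfy $\|G_j\|\leq M$ and $PG_j(x^j)\geq7/8$. So there are $y_1,\ldots,y_k$ with the same trace on $R$ such that
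$$\sum_j|G_j(y_j)|\geq 3k/4.$$

\emph{Step 4}. Call $(i,j)$ \emph{good} if $y_j\cap D_{i,j}\cap\Lambda_{Q^*}=\emptyset$. The petals are disjoint and $|y_j\cap\Lambda_{Q^*}|\leq q$, so for each $j$ at most $q$ pairs $(i,j)$ are not good. Therefore
$$\frac1N\sum_{(i,j)\text{ good}}|g_i^j(y_j)|\geq\frac{3k}4-\frac{kMq}N\geq\frac{5k}8.$$
Hence for some $i\in I_0$ we have $\sum_{j\in L}|g_i^j(y_j)|\geq5k/8$, where $L$ is the set of $j$ such that $(i,j)$ is good. For $j\in L$,
$$[y_j\cap D_{i,j}]\subset(Q_{i,j}\setminus T^\kappa)\cup([D_{i,j}]\setminus Q_{i,j}).$$
These sets are pairwise disjoint, by (\ref{disjroots}) and general position. Lemma~\ref{glue} gives $y\in Y$ with $g_i^j(y)=g_i^j(y_j)$ for all $j\in L$. The functions $f_{i,\gamma(i,j)}$, $j\in L$, have disjoint supports, so (\ref{signs}) yields
$$\frac{5k}8\leq\sum_{j\in L}|g_i^j(y)|\leq M+\frac k8.$$
This contradicts $k>2M$.\qed\\

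Proof of Theorem~\ref{ball}: Suppose that $C(K)|C(Y)$, where $K=B(\Gamma)$. Choose a finitely supported $x\in O$ with $\rho=1-\sum_\gamma|x_\gamma|>0$, and fix an integer $k>2M/\rho$. For $N\geq1$ and $\gamma\in\Gamma$ put
$$f_{N,\gamma}(w)=\min\{1,N|w_\gamma|/\rho\},$$
and let $g_{N,\gamma}$ be an approximant which depends on the finite set $F_{N,\gamma}$.

For $j=1,\ldots,k$ we recursively choose an integer $N_j$ and, by Lemma~\ref{delta}, a system with roots $(R_j,Q_j)$ extracted from $(F_{N_j,\gamma})_{\gamma\in\Gamma}$. We require that $N_j>16M\,m(Q_{<j})$, where $Q_{<j}=\bigcup_{l<j}Q_l$. Let $R=\bigcup_jR_j$, and let $V$ be given by Lemma~\ref{local} for $x$ and $R$.

Select a set $I_j$ of $N_j$ indices from the $j$th system, the whole selection being in general position, and denote the petals by $D_\gamma$. By avoiding finitely many indices, we ensure that $I_j$ misses the support of $x$ and that
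$$x^j=x+\frac{\rho}{N_j}1_{I_j}\in V.$$
Put
$$f_j=\frac1{N_j}\sum_{\gamma\in I_j}f_{N_j,\gamma},\qquad G_j=\frac1{N_j}\sum_{\gamma\in I_j}g_{N_j,\gamma}.$$
Then $f_j(x^j)=1$, $\|G_j-Jf_j\|\leq1/8$ and $\|G_j\|\leq M$. So there are $y_1,\ldots,y_k$ with the same trace on $R$ such that $\sum_j|G_j(y_j)|\geq3k/4$.

Call $\gamma\in I_j$ \emph{good} if $y_j\cap D_\gamma\cap\Lambda_{Q_{<j}}=\emptyset$. At most $m(Q_{<j})$ elements of $I_j$ are not good. For a good $\gamma\in I_j$,
$$[y_j\cap D_\gamma]\subset(Q_j\setminus Q_{<j})\cup([D_\gamma]\setminus Q_j),$$
so the sets of this form which come from different $j$ are disjoint. By Lemma~\ref{glue}, there is $y\in Y$ with $g_{N_j,\gamma}(y)=g_{N_j,\gamma}(y_j)$ for all $j$ and all good $\gamma\in I_j$. It follows that
$$|G_j(y)-G_j(y_j)|\leq 2M\,m(Q_{<j})/N_j\leq1/8.$$
On the other hand, the sets $I_j$ are disjoint, so $\sum_jf_j(w)\leq\sum_\gamma|w_\gamma|/\rho\leq1/\rho$ for all $w\in K$. By (\ref{signs}),
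$$\frac{5k}8\leq\sum_j|G_j(y)|\leq\frac M\rho+\frac k8,$$
contrary to the choice of $k$.\qed\\

To construct isomorphisms we follow the method of \cite{Av}. A \emph{regular averaging operator} for a continuous surjection $\phi:L\To K$ is a positive operator $C(L)\To C(K)$ which sends $f\circ\phi$ to $f$ for all $f\in C(K)$. If one exists, and in particular if $K$ is a retract of $L$, then $C(K)|C(L)$. We use the following known facts.

\begin{itemize}
\item[(a)] The union map $\sigma_1(\Gamma)^n\To\sigma_n(\Gamma)$ has a regular averaging operator \cite[Theorem 5]{Av}. Any product of maps with regular averaging operators has one \cite[Proposition 4.7]{Pel}.
\item[(b)] If $E|E'$, $E'|E$ and $E\sim c_0(\omega,E)$, then $E\sim E'$ \cite[\S8]{Pel}.
\item[(c)] If $K$ is an infinite closed subset of some $\sigma_n(\Gamma)$ and has weight $\alpha$, then $C(K)\sim c_0(\alpha)$ \cite{Mar}.
\end{itemize}

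Fact (c) applies to a finite product $K$ of our spaces, with $\alpha$ the largest cardinality of the underlying sets. Since $C(K\times L)$ is the injective tensor product of $C(K)$ and $C(L)$, we then have $C(K\times L)\sim c_0(\alpha,C(L))$ for every compact $L$. For $K=\sigma_1(\alpha)$ the isomorphism constant is absolute. Splitting off one factor of $X$, we deduce that
\begin{equation}\label{c0}
C(X)\sim c_0(\nu,C(X))\quad\text{whenever }1\leq\nu\leq|\Gamma_s|\text{ for some }s,
\end{equation}
with an absolute constant if all $n_s$ equal $1$.

Note also that $\sigma_n(\Gamma)$ retracts onto a copy of $\sigma_1(\kappa)$ for every infinite $\kappa\leq|\Gamma|$. Indeed, the sets containing $n-1$ fixed points form a clopen copy of $\sigma_1(\Gamma)$, and $x\mapsto x\cap\Gamma'$ retracts $\sigma_1(\Gamma)$ onto $\sigma_1(\Gamma')$ for $\Gamma'\subset\Gamma$.

\begin{lem}\label{sameb}
Suppose that $b_X=b_Y$ and that all nonzero values of this function are infinite. Then $C(X)\sim C(Y)$.
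\end{lem}

Proof: The sets $T_s=\{t:|\Lambda_t|\geq|\Gamma_s|\}$ are infinite, with $|T_s|=b_X(|\Gamma_s|)$. A nonincreasing cardinal-valued function on the cardinals takes only finitely many values. Given a value $\lambda$ of $|T_s|$, let $\kappa$ be the least $|\Gamma_s|$ for which it is taken. Then it is taken at most $b_X(\kappa)=\lambda$ times.

By Lemma~\ref{refine}, the sets $T_s$ have pairwise disjoint infinite subsets. Hence $Y$ retracts onto a copy of $\prod_s\sigma_1(\Gamma_s)^{n_s}$, and (a) gives $C(X)|C(Y)$. By symmetry $C(Y)|C(X)$, and we conclude by (\ref{c0}) and (b).\qed\\

Proof of Theorem~\ref{ban}: Suppose that $C(X)\sim C(Y)$. If $\lambda=b_X(\kappa)$ is infinite, then $X$ retracts onto a copy of $\sigma_1(\kappa)^\lambda$, so $b_Y(\kappa)\geq\lambda$ by Lemma~\ref{power}. Equality follows by symmetry.

Next, let $\theta$ be regular and uncountable. If some $|\Lambda_t|\geq\theta$, then $c_0(\theta)$ embeds in $C(Y)$. Conversely, if $(g_\alpha)_{\alpha<\theta}$ is a normalized family in $C(Y)$ equivalent to the basis of $c_0(\theta)$, then the nonempty open sets $\{|g_\alpha|>1/2\}$ form a point-finite family. Lemma~\ref{pointfinite}, applied to nonempty clopen subsets of them, shows that some $|\Lambda_t|\geq\theta$. Thus $c(Y)$ is the least regular uncountable $\theta$ such that $c_0(\theta)$ does not embed in $C(Y)$. Therefore $c(X)=c(Y)$.\\

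Now assume that the conditions of the theorem hold. Let $\kappa_0$ be the least infinite cardinal at which $b_X$, or equivalently $b_Y$, is finite. Write $X=X_0\times X_1$ and $Y=Y_0\times Y_1$, where $X_1$ and $Y_1$ collect the finitely many factors built on sets of cardinality at least $\kappa_0$. By Lemma~\ref{sameb}, or trivially if $\kappa_0=\omega$,
$$C(X_0)\sim C(Y_0)\sim E:=C\Big(\prod_{|\Lambda_t|<\kappa_0}\sigma_1(\Lambda_t)\Big).$$
So $C(X)\sim c_0(\alpha,E)$ and $C(Y)\sim c_0(\beta,E)$. Here $\alpha$ is the largest $|\Gamma_s|$ if $X_1$ has factors, and $\alpha=1$ otherwise; $\beta$ is defined in the same way from $Y_1$. If $\alpha$ and $\beta$ are both infinite, then $\alpha^+=c(X)=c(Y)=\beta^+$, and so $\alpha=\beta$.

By symmetry, it remains to treat the case where $\alpha$ is infinite and $\beta=1$. Then $|\Lambda_t|<\kappa_0\leq\alpha$ for all $t$, while $c(Y)=\alpha^+$. This forces $\alpha$ to be singular and equal to $\sup_t|\Lambda_t|$. By (\ref{c0}), $c_0(\nu,E)\sim E$ for $1\leq\nu<\alpha$, with an absolute constant. Partitioning $\alpha$ into $\operatorname{cf}\alpha$ sets of smaller cardinality, we get
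$$c_0(\alpha,E)\sim c_0(\operatorname{cf}\alpha,E)\sim E.\qed$$

\section{Topological classification}\label{sectop}

We first construct the homeomorphisms. In the next three lemmas, $\Gamma$ is a fixed uncountable set and $\sigma_n=\sigma_n(\Gamma)$; the space $\sigma_0$ is a point. Splitting $\sigma_n$ according to whether a set contains a given element of $\Gamma$, we get $\sigma_n\approx\sigma_{n-1}\oplus\sigma_n$. By induction,
\begin{equation}\label{sum}
\sigma_n\approx\sigma_m\oplus\sigma_n\qquad(0\leq m<n).
\end{equation}
The following lemma supplies the homeomorphism that is missing in \cite{Av}.

\begin{lem}\label{shift}
If $1\leq n_0<n_1<\cdots$, then $\prod_{i\geq0}\sigma_{n_i}\approx\prod_{i\geq1}\sigma_{n_i}$.
\end{lem}

Proof: Put $K_i=\sigma_{n_i}$ and $L_i=K_i\oplus\{*\}$. By (\ref{sum}), $L_i\approx K_i$, and for $i\geq1$ there are homeomorphisms $\varphi_i:L_i\To K_{i-1}\oplus L_i$. So it suffices to find a homeomorphism
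$$h:\prod_{i\geq0}L_i\To\prod_{i\geq1}(K_{i-1}\oplus L_i).$$
The idea is to delete the first star. Let $p(x)$ be the least $p$ with $x_p=*$, or $\infty$ if there is none, and define
$$h(x)_i=\begin{cases}
x_{i-1},\text{ in the summand }K_{i-1},&\text{if }i\leq p(x),\\
x_i,\text{ in the summand }L_i,&\text{if }i=p(x)+1,\\
\varphi_i(x_i),&\text{if }i>p(x)+1.
\end{cases}$$
For fixed $i$, the three cases define clopen sets, so $h$ is continuous. It maps $\{x:p(x)=\infty\}$ bijectively onto $\prod_{i\geq1}K_{i-1}$. For finite $p$, it maps $\{x:p(x)=p\}$ bijectively onto the set of those $y$ for which $p+1$ is the least $i$ with $y_i$ in the summand $L_i$. Thus $h$ is a continuous bijection between compact spaces.\qed

\begin{lem}\label{absorb}
If $n_i\geq n\geq1$ for all $i<\omega$, then $\sigma_n\times\prod_i\sigma_{n_i}\approx\prod_i\sigma_{n_i}$.
\end{lem}

Proof: It is enough that some subproduct absorbs $\sigma_n$. If $(n_i)$ is unbounded, apply Lemma~\ref{shift} to $n$ followed by a strictly increasing subsequence of terms greater than $n$. Otherwise some value $m\geq n$ is repeated infinitely often, and we use $\sigma_n\times\sigma_m^\omega\approx\sigma_m^\omega$. This is trivial for $m=n$, and it is \cite[Lemma 9]{Av} for $m>n$.\qed

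\begin{lem}\label{normal}
Let $Z=\prod_{s\in S}\sigma_{n_s}$ and $a_n=|\{s:n_s\geq n\}|$. Then
$$Z\approx\prod_{a_n\geq\omega}\sigma_n^{a_n}\times\prod_{a_n<\omega}\sigma_n^{a_n-a_{n+1}}.$$
Moreover, if $a_1$ is infinite, then $Z\approx Z\times\{0,1\}^{a_1}$.
\end{lem}

Proof: Consider the pairs $(n,\xi)$ with $a_n$ infinite and $\xi<a_n$. The sequence $(a_n)$ is nonincreasing, so Lemma~\ref{refine} gives pairwise disjoint countably infinite sets $S_{n,\xi}\subset\{s:n_s\geq n\}$. Applying Lemma~\ref{absorb} to the subproduct over each $S_{n,\xi}$, we obtain
$$Z\approx Z\times\prod_{a_n\geq\omega}\sigma_n^{a_n}.$$
On the right, $\sigma_n$ occurs $a_n$ times if $a_n$ is infinite, and $a_n-a_{n+1}$ times otherwise. This proves the first assertion. By (\ref{sum}),
$$\sigma_1^\omega\approx(\sigma_0\oplus\sigma_1)\times\sigma_1^\omega\approx\sigma_1^\omega\times\{0,1\}.$$
Raising this to the power $a_1$ gives the second.\qed\\

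We now prove that the invariants are preserved. The embedding arguments of \cite{Av} do not suffice for this, since any two of our products of the same weight $\kappa$ with $\kappa$ factors embed in each other. We use instead invariants of individual points. They are related to the fiber orders of Avil\'es and Kalenda \cite{AKfib}, although we do not need that theory.

For $x\in X$ and $s\in S$ put
$$d_s(x)=n_s-|x\cap\Gamma_s|,\qquad E_s=\{x\in X:d_s(x)>0\},$$
and let $S(x)$ be the set of all $s$ such that $\Gamma_s$ is uncountable and $x\in E_s$. Define $d_t(y)$, $E_t$ and $T(y)$ in the same way for $Y$, taking $S$ and $T$ disjoint. In the next two lemmas a homeomorphism $h:X\To Y$ is fixed.

For sets $E,E'\subset X$, write $E\leq_xE'$ if $E\cap W\subset E'$ for some $G_\delta$ set $W$ containing $x$. This relation is transitive. Every such $W$ contains all points which have the same trace as $x$ on a suitable countable set. Consequently,
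\begin{equation}\label{incomp}
\text{if }s,s'\in S(x)\text{ and }E_s\leq_xE_{s'},\text{ then }s=s'.
\end{equation}
Indeed, if $s\neq s'$, adding to $x$ exactly $d_{s'}(x)$ new elements of $\Gamma_{s'}$ from outside that countable set produces a point of $W\cap E_s\setminus E_{s'}$. The analogue of (\ref{incomp}) holds in $Y$.

\begin{lem}\label{direction}
Let $x\in X$, $y=h(x)$ and $s\in S(x)$, and let $\theta\leq|\Gamma_s|$ be regular and uncountable. There is $t\in T(y)$ with $|\Lambda_t|\geq\theta$ such that
\begin{enumerate}
\item $E_s\leq_xh^{-1}(E_t)$;
\item $d_t(h(x\cup\{\gamma\}))<d_t(y)$ for uncountably many $\gamma\in\Gamma_s\setminus x$.
\end{enumerate}
\end{lem}

Proof: The clopen sets $h(\{w\in X:\gamma\in w\})$, $\gamma\in\Gamma_s\setminus x$, form a point-finite family. By Lemma~\ref{pointfinite}, there are $t\in T$, a set $A\subset\Gamma_s\setminus x$ of cardinality $\theta$, and distinct elements $\delta_\gamma\in h(x\cup\{\gamma\})\cap\Lambda_t$ for $\gamma\in A$. In particular $|\Lambda_t|\geq\theta$.

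Fix distinct $\gamma_0,\gamma_1,\ldots\in A$. Each map $w\mapsto w\cup\{\gamma_i\}$ is continuous from $E_s$ to $X$, so
$$\{w\in E_s:\delta_{\gamma_i}\in h(w\cup\{\gamma_i\})\text{ for all }i\}=E_s\cap W$$
for some $G_\delta$ set $W$ containing $x$. Let $w\in E_s\cap W$. The points $h(w\cup\{\gamma_i\})$ converge to $h(w)$. If $h(w)\notin E_t$, then $h(w)\cap\Lambda_t$ is isolated in $\sigma_{m_t}(\Lambda_t)$, so this finite set contains $\delta_{\gamma_i}$ for all large $i$, which is absurd. This proves (1), and taking $w=x$ shows that $t\in T(y)$.

Finally, every neighborhood of $y$ contains $h(x\cup\{\gamma\})$ for all but finitely many $\gamma\in A$. So, with finitely many exceptions, $h(x\cup\{\gamma\})$ contains $y\cap\Lambda_t$ and also the element $\delta_\gamma\notin y$. This gives (2).\qed

\begin{lem}\label{match}
For every $x\in X$ there is a bijection $\pi_x:S(x)\To T(h(x))$ such that $|\Gamma_s|=|\Lambda_t|$ and $d_s(x)=d_t(h(x))$ whenever $t=\pi_x(s)$.
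\end{lem}

Proof: Let $y=h(x)$ and $s\in S(x)$. Applying Lemma~\ref{direction} to $h$ and then to $h^{-1}$, we find $t\in T(y)$ and $s'\in S(x)$ with
$$E_s\leq_xh^{-1}(E_t)\leq_xE_{s'}.$$
By (\ref{incomp}), $s'=s$. If $t'\in T(y)$ also satisfies $E_s\leq_xh^{-1}(E_{t'})$, then $E_t\leq_yE_{t'}$, and so $t'=t$. We may therefore define $\pi_x(s)$ as the unique $t\in T(y)$ with $E_s\leq_xh^{-1}(E_t)$. The displayed relations show that the corresponding map for $h^{-1}$ is inverse to $\pi_x$.

By uniqueness, Lemma~\ref{direction} yields $t=\pi_x(s)$ for every choice of $\theta$. As $|\Gamma_s|$ is the supremum of these $\theta$, we get $|\Gamma_s|\leq|\Lambda_t|$, and equality holds by symmetry.

We show by induction on $k\geq1$, simultaneously for all $x$ and $s\in S(x)$, that $d_s(x)\geq k$ implies $d_t(h(x))\geq k$, where $t=\pi_x(s)$. The case $k=1$ holds because $t\in T(h(x))$. Suppose that $d_s(x)\geq k+1$, and let $W$ be a $G_\delta$ set containing $x$ with $h(E_s\cap W)\subset E_t$. By part (2) of Lemma~\ref{direction}, there is $\gamma\in\Gamma_s\setminus x$ such that $x'=x\cup\{\gamma\}$ lies in $W$ and $d_t(h(x'))<d_t(h(x))$. We have $d_s(x')\geq k$, so $s\in S(x')$ and $t\in T(h(x'))$. The same set $W$ witnesses that $\pi_{x'}(s)=t$. By the inductive hypothesis $d_t(h(x'))\geq k$, and hence $d_t(h(x))\geq k+1$.

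Thus $d_s(x)\leq d_t(h(x))$, and again equality follows by symmetry.\qed\\

Proof of Theorem~\ref{top}: Let $h:X\To Y$ be a homeomorphism. For uncountable $\kappa$ and $n\geq1$, put
$$a_X(x;\kappa,n)=|\{s:|\Gamma_s|=\kappa,\ d_s(x)\geq n\}|.$$
By Lemma~\ref{match}, $a_X(x;\kappa,n)=a_Y(h(x);\kappa,n)$. The maximum of the left side over $x\in X$ is $a_X(\kappa,n)$, attained at $x=\emptyset$. Hence $a_X(\kappa,n)=a_Y(\kappa,n)$.

Let $X^*$ be the set of all $x$ such that $a_X(x;\kappa,n)=a_X(\kappa,n)$ for all $n$ and all uncountable $\kappa$ with $a_X(\kappa,1)$ finite. Define $Y^*$ likewise, so that $h(X^*)=Y^*$. Summing over $n$, we see that $x\in X^*$ if and only if $x\cap\Gamma_s=\emptyset$ for all $s\notin S^*$. Thus
$$X^*\approx\prod_{s\in S^*}\sigma_{n_s}(\Gamma_s).$$
If $S^*$ is finite, then $X^*$ is countable. Its $k$th Cantor--Bendixson derivative is $\{x\in X^*:|x|\leq r(X)-k\}$, so $r(X)$ is the index of its last nonempty derivative. If $S^*$ is infinite, then $X^*$ is uncountable and $r(X)=|S^*|$ is the least character of a point of $X^*$, attained when all coordinates are isolated. It follows that $r(X)=r(Y)$.\\

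Conversely, suppose that the invariants agree, and put $r=r(X)=r(Y)$. Let $X_\kappa$ and $Y_\kappa$ be the products of the factors built on sets of cardinality $\kappa$. By Lemma~\ref{normal}, $X_\kappa\approx Y_\kappa$ for all uncountable $\kappa$.

If $r$ is finite, then $X_\omega$ and $Y_\omega$ are countable compact spaces whose $r$th derivatives are singletons. They are homeomorphic by the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, and so $X\approx Y$.

If $r$ is infinite, let $\mu$ be the sum of those $a_X(\kappa,1)$, with $\kappa$ uncountable, which are infinite. By the last assertion of Lemma~\ref{normal},
$$X\approx X_\omega\times\{0,1\}^\mu\times\prod_{\kappa>\omega}X_\kappa.$$
The space $X_\omega\times\{0,1\}^\mu$ is a product of exactly $r$ zero-dimensional compact metrizable spaces, each with more than one point. Group these factors into countably infinite blocks. Each block is a Cantor set by Brouwer's theorem \cite[Theorem 7.4]{Kec}, so this product is homeomorphic to $\{0,1\}^r$. The same argument applies to $Y$, and therefore
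$$X\approx\{0,1\}^r\times\prod_{\kappa>\omega}X_\kappa\approx\{0,1\}^r\times\prod_{\kappa>\omega}Y_\kappa\approx Y.\qed$$

\end{document}
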